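\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{{\mathcal A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Poin}{{\rm Poin}}
\newcommand{\N}{{\mathbf Z}_{\geq 0}}

\begin{document}

\title{Monomial models for algebras generated by\\ reciprocals of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $h$-polynomial of a representable matroid is the numerator of the
Poincar\'e series of an algebra generated by reciprocals of linear forms.
Stanley conjectured in 1977 that it counts, by degree, the monomials of a pure
order ideal. The classical solutions, parking functions, are built by deletion
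and contraction, and they are given by one formula for all series extensions
of a matroid. We prove that neither property can be attained in general.
There is a matroid of corank three for which no pure order ideal with the
right degree sequence can be built by deletion and contraction. The graphic
matroid of $K_{3,3}$ admits no formula valid for all its series extensions.
We also determine the form of any solution of Chari's stronger conjecture for
a generic series extension. Stanley's conjecture itself is not decided here.

\noindent
{\it Mathematics Subject Classification (2020): 05B35, 05E40, 13D40, 52C35}
\end{abstract}

\section{Introduction and main results}

Fix an infinite field $\mathbf K$ and a finite set $\Delta$ of pairwise
nonproportional nonzero linear forms that span the dual of
${\mathbf K}^{\ell}$. Write $\A(\Delta)$ for the arrangement of their kernels
and $C(\Delta)$ for the graded algebra generated by the functions $1/\alpha$,
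$\alpha\in\Delta$. Terao \cite{ter} proved that
\begin{equation}\label{terao}
\Poin(C(\Delta),t)=\Poin\bigl(\A(\Delta),t/(1-t)\bigr)
\end{equation}
in characteristic zero; for other fields see \cite{ber} \cite{prs}.
Thus $(1-t)^{\ell}\Poin(C(\Delta),t)$ is a polynomial. We ask what it counts.

\begin{definition}
An {\bf order ideal} is a finite set of monomials closed under taking
divisors. It is {\bf pure} if its maximal monomials have the same degree.
A {\bf model} of a polynomial $h(t)$ is a pure order ideal $\OO$ with
$\sum_{m\in\OO}t^{\deg m}=h(t)$.
\end{definition}

Both numerators evaluated in \cite{ter} have models. For a generic
arrangement, take all monomials of degree less than $\ell$ in $|\Delta|-\ell$
variables. For a free arrangement with exponents $d_1,\dots,d_\ell$, take
groups of $d_1-1,\dots,d_\ell-1$ variables, and all products of at most one
variable from each group.

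The first example belongs to a much larger family. Let $M$ be a matroid of
rank $r$, represented by nonzero linear forms $\beta_1,\dots,\beta_n$ on
${\mathbf K}^r$. Let $f_i$ be the number of its independent sets of size $i$,
and put
\[
h_M(t)=\sum_i f_i\,t^i(1-t)^{r-i}.
\]
For general constants $c_i$, the set
$\Delta(M)=\{x_0,\beta_1+c_1x_0,\dots,\beta_n+c_nx_0\}$ satisfies
$\Poin(\A(\Delta(M)),t)=(1+t)\sum f_it^i$. So (\ref{terao}) gives
\[
\Poin(C(\Delta(M)),t)=(1-t)^{-r-1}h_M(t).
\]
Stanley \cite{sta} conjectured that $h_M$ has a model for every matroid $M$.
This is known for cographic \cite{mer}, cotransversal \cite{oh1} and paving
\cite{mnrv} matroids, in corank two \cite{dkk}, in rank at most four
\cite{kls}, and when the leading coefficient is at most five \cite{ckv}.
The cycle systems of \cite{cdmpy} extend Merino's argument \cite{mer}, but they
exist only for regular matroids \cite{dhmox}; a relaxation was recently
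proposed by Oh \cite{oh2}. We show that the two characteristic features of
Merino's argument cannot be retained by any proof of the full conjecture.

As in \cite{cov} \cite{ckv}, we describe a matroid by putting weights on its
dual. Let $N$ be a simple matroid of rank $d$ on a set $P$, and let
$w=(w_p)_{p\in P}$ be a vector of positive integers. Write
$w(S)=\sum_{p\in S}w_p$ and $W=w(P)$. Replace each $p$ by $w_p$ parallel
elements, and let $M_w$ be the dual of the resulting matroid. The matroids
$M_w$ are the series extensions of the dual of $N$, and they have corank $d$.
We abbreviate $h_{M_w}$ to $h_w$.

\begin{example}\label{parking}
Let $N$ be the cycle matroid of a connected graph with vertices $0,1,\dots,d$.
For an acyclic orientation whose only source is $0$, let $U_j$ be the set of
edges directed into $j$. The divisors of the monomials
\[
x_1^{w(U_1)-1}\cdots x_d^{w(U_d)-1}
\]
are the parking functions of the weighted graph, and they form a model of
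$h_w$ \cite{mer} \cite{bct}.
\end{example}

The first feature of this example is that it follows the recursion
$h_M=h_{M\setminus e}+t\,h_{M/e}$. For a suitable element $e$ and variable
$x$, the monomials not divisible by $x$ form the model for $M\setminus e$.
The order ideal $\OO:x=\{m\mid xm\in\OO\}$ is the model for $M/e$.
The difficulty of combining two such models in general is discussed in
\cite{cov}. The next definition covers every construction that proceeds in
this way. It does not require the pieces to come from matroids.

\begin{definition}
An order ideal $\OO$ is {\bf peelable} if it is empty, or if there is a
variable $x$ such that the monomials of $\OO$ not divisible by $x$ form a pure
order ideal and $\OO:x$ is peelable.
\end{definition}

\begin{theorem}\label{main1}
Let $N$ be the projective plane over ${\mathbf F}_q$, where $q$ is sufficiently
large. There is a weight vector $w$ such that $h_w$ has no peelable model.
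\end{theorem}

\begin{corollary}
There is a representable matroid of corank three for which a model cannot be
constructed by deletion and contraction, whichever elements and variables are
chosen at the successive steps.
\end{corollary}

The second feature of Example~\ref{parking} is that one list of monomials
serves all weights.

\begin{definition}
A {\bf formula} for $N$ is a finite list of expressions
$x_1^{e_1(w)}\cdots x_d^{e_d(w)}$, each $e_j$ being a polynomial of degree at
most one in $w$, which gives the maximal monomials of a model of $h_w$ whenever
all the weights are sufficiently large.
\end{definition}

\begin{theorem}\label{main2}
Suppose that $N$ has a formula. Then one can assign a color
$c(H,p)\in\{1,\dots,d\}$ to each hyperplane $H$ of $N$ and each $p\notin H$ in
such a way that, for every basis $B$, the $d$ colors
\[
c\bigl({\rm cl}(B\setminus p),p\bigr)\qquad(p\in B)
\]
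are distinct.
\end{theorem}

\begin{corollary}\label{cor2}
The Fano matroid has no formula, and neither has the dual of the cycle matroid
of $K_{3,3}$.
\end{corollary}

In the second case the $M_w$ are the cycle matroids of the subdivisions of
$K_{3,3}$, which are representable over every field. So there is no analogue
of Example~\ref{parking} for all graphic matroids. The graph $K_{3,3}$ already
appears in \cite{cdmpy} as an obstacle to cycle systems. Corollary~\ref{cor2}
shows that the obstacle does not depend on that particular construction.

Theorem~\ref{main1} rests on a rigidity statement which holds in every corank.
Identify monomials with points of $\N^d$, and call a set
$\prod_j[c_j,c_j+a_j)$ of such points a {\bf box} with {\bf sides}
$a_1,\dots,a_d\geq1$. A pure order ideal is {\bf partitionable} if it is a
disjoint union of boxes, each containing a maximal monomial. Chari \cite{cha}
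conjectured that $h_M$ always has a shellable model, and shellable models are
partitionable. Call $w$ {\bf generic} if the map $c\mapsto\sum c_pw_p$ is
injective on the set of $c\in\N^P$ with $\sum c_pw_p\leq W$.

\begin{theorem}\label{main3}
Let $w$ be generic, and let a model of $h_w$ be partitioned into boxes as
above. Then

(1) each box is equal to $\prod_j\,[\,w(C_j),\,w(C_j\cup A_j)\,)$ for a unique
decomposition of $P$ into disjoint sets $C_1,A_1,\dots,C_d,A_d$,

(2) every transversal of $(A_1,\dots,A_d)$ is a basis of $N$, and

(3) every basis of $N$ is a transversal for exactly one box.
\end{theorem}

Thus, at a generic weight, Chari's conjecture forces maximal monomials of the
same shape as in Example~\ref{parking}. By Corollary~\ref{cor2}, the list of
partitions cannot in general be chosen independently of the weight.

These results fall short of deciding the conjectures of Stanley and Chari.
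The polynomials of Theorem~\ref{main1} may have models that are not peelable.
We also do not know whether a matroid as in Theorem~\ref{main1} can be
represented in characteristic zero.

\section{Proofs}

Let $\mu$ be the M\"obius function of the lattice of flats of $N$.
For $w\in\N^P$, zero entries being allowed, define
\[
K_w(t)=\sum_F\mu(F,P)\,t^{W-w(F)},
\]
where $F$ runs over the flats. The following fact is standard.

\begin{proposition}\label{K}
Take $w_p$ copies of each $p\in P$, and delete each copy independently with
probability $t$. Then $K_w(t)$ is the probability that the remaining copies
span $N$. If all weights are positive, then $K_w(t)=(1-t)^dh_w(t)$ and
$\deg h_w=W-d$.
\end{proposition}

\begin{proof}
The remaining copies lie in $F$ with probability $t^{W-w(F)}$, so the first
assertion follows by M\"obius inversion. They span if and only if the deleted
set is independent in $M_w$. The probability of this is
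$\sum f_it^i(1-t)^{W-i}=(1-t)^dh_w(t)$. Finally, the coefficient of $t^W$ in
$K_w$ is $\mu(\emptyset,P)\neq0$.
\end{proof}

In particular the coefficient of $t$ in $h_w$ is at most $d$, so every model
of $h_w$ may be regarded as a subset of $\N^d$.

\bigskip

\noindent
{\em Proof of Theorem~\ref{main3}.}
Denote the boxes by $\prod_j[c_{vj},c_{vj}+a_{vj})$. Each of them contains a
monomial of degree $W-d$ as its largest element. Hence
\begin{equation}\label{sum}
\sum_j(c_{vj}+a_{vj})=W .
\end{equation}
Counting monomials box by box gives
$K_w(t)=\sum_v\prod_jt^{c_{vj}}(1-t^{a_{vj}})$. Replace $t$ by $1/t$ and
multiply by $t^W$ to get
\begin{equation}\label{rev}
\sum_v\prod_{j=1}^d(t^{a_{vj}}-1)=\sum_F\mu(F,P)\,t^{w(F)}.
\end{equation}

Let $\Sigma$ be the additive monoid generated by the weights. We claim that
all the sides lie in $\Sigma$. Otherwise let $a$ be the smallest side outside
$\Sigma$. It is not a sum of two or more sides, since these would be smaller
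and would lie in $\Sigma$. So only single sides contribute to the coefficient
of $t^a$ on the left of (\ref{rev}), and they all contribute with the sign
$(-1)^{d-1}$. This coefficient is therefore nonzero. But all exponents on the
right lie in $\Sigma$, which is a contradiction.

Next we show that $c_{vj}\in\Sigma$, by induction on its value. Suppose
$c_{vj}>0$, and decrease by one the $j$-th coordinate of the smallest point of
the box $v$. The new point lies in the order ideal, hence in another box $v'$.
As the two boxes are disjoint, $c_{vj}=c_{v'j}+a_{v'j}$. Here
$c_{v'j}<c_{vj}$, so $c_{vj}\in\Sigma$.

Write each term of (\ref{sum}) as a nonnegative integral combination of the
weights. By genericity the coefficient vectors are unique and add up to
$(1,\dots,1)$. Thus they are the indicator vectors of disjoint sets $C_{vj}$,
$A_{vj}$ covering $P$. This is (1).

Distinct subsets of $P$ have distinct weights. Therefore (\ref{rev}) implies
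the identity
\[
\sum_v\prod_{j=1}^d\Bigl(\prod_{p\in A_{vj}}z_p-1\Bigr)
=\sum_F\mu(F,P)\prod_{p\in F}z_p
\]
in independent variables $z_p$. Substitute $z_p=1+y_p$. On the right, the
coefficient of $\prod_{p\in S}y_p$ is $\sum_{F\supseteq S}\mu(F,P)$. It is $1$
if $S$ spans $N$ and $0$ otherwise. Taking the terms of degree $d$, we obtain
\[
\sum_v\prod_{j=1}^d\Bigl(\sum_{p\in A_{vj}}y_p\Bigr)
=\sum_{B\text{ a basis}}\ \prod_{p\in B}y_p .
\]
No cancellation occurs on the left, so (2) and (3) follow. \qed

\bigskip

We now describe peelable order ideals. Note that $\OO:x\subseteq\OO$, and that
$\OO:x$ is pure or empty when $\OO$ is pure.

\begin{proposition}\label{colon}
If $\OO$ is peelable, then so is $\OO:y$ for every variable $y$.
\end{proposition}

\begin{proof}
We use induction on $|\OO|$, and may assume that $\OO:y$ is not empty. Let $x$
be as in the definition, and let $Y$ be the set of monomials of $\OO$ not
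divisible by $x$. There is nothing to prove if $y=x$. Otherwise the monomials
of $\OO:y$ not divisible by $x$ form the pure order ideal $Y:y$. Moreover
$(\OO:y):x=(\OO:x):y$ is peelable by the induction hypothesis.
\end{proof}

Let $\OO\neq\emptyset$ be pure and peelable, with $x$ and $Y$ as in this proof.
A maximal monomial of $\OO$ lying above a maximal monomial $m$ of $Y$ has the
form $mx^{a-1}$. The number $a$ does not depend on $m$, because $\OO$ and $Y$
are both pure. Hence the monomials of $\OO$ not divisible by $x^a$ are exactly
those of
\[
Y\cup xY\cup\dots\cup x^{a-1}Y .
\]
We call this set a {\bf layer} with {\bf direction} $x$, {\bf base} $Y$ and
{\bf height} $a$. By Proposition~\ref{colon} we can repeat the construction
with $\OO:x^a$. In this way we obtain pure order ideals
\[
\OO=\OO_1\supset\OO_2\supset\cdots,\qquad\OO_{i+1}=\OO_i:\xi_i^{a_i},
\]
where the $i$-th layer has direction $\xi_i$, base $Y_i$ and height $a_i$.
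The order ideal $\OO$ is the disjoint union of translates of these layers.

Suppose that $\OO$ is a model of $h_w$ and that $d=3$. Put
$W_i=W-a_1-\dots-a_i$. Then $Y_i$ is pure of degree $W_i-2$ in the two
variables other than $\xi_i$, say $y$ and $z$. Its maximal monomials can be
written
\begin{equation}\label{stair}
y^{X_{ij}-1}z^{W_i-X_{ij}-1}\quad(0<j<k_i),\qquad
0=X_{i0}<X_{i1}<\dots<X_{ik_i}=W_i .
\end{equation}
We call the differences $b_{ij}=X_{ij}-X_{i,j-1}$ the {\bf steps} of the layer.

\begin{proposition}\label{layers}
Let $N$ be the projective plane over ${\mathbf F}_q$ with $q\geq4$. Let $w$ be
generic, and let $\OO$ be a peelable model of $h_w$. Then $\OO$ has at least
four layers, and there are distinct points $p_1,\dots,p_4$ with the following
property. For $i\leq4$ the height $a_i$ is $w_{p_i}$, and the steps of the
$i$-th layer are, in some order, the $q+1$ numbers
\[
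w\bigl(L\setminus\{p_1,\dots,p_i\}\bigr),\qquad L\text{ a line through }p_i .
\]
\end{proposition}

\begin{proof}
The base $Y_i$ is the disjoint union of the rectangles
\[
[X_{i,j-1},X_{ij})\times[0,W_i-X_{ij})\qquad(0<j<k_i).
\]
So $\OO$ is partitioned into boxes with sides
$a_i$, $b_{ij}$ and $b_{i,j+1}+\dots+b_{ik_i}$. Each box contains a monomial of
degree $W-3$. Theorem~\ref{main3} applies, and we can write $a_i=w(A_i)$ and
$b_{ij}=w(B_{ij})$ for subsets $A_i$, $B_{ij}$ of $P$. Since
$a_1+\dots+a_i+\sum_jb_{ij}=W$, genericity shows that
\[
A_1,\dots,A_i,B_{i1},\dots,B_{ik_i}
\]
is a partition of $P$ for every $i$. The transversals of the boxes in the
$i$-th layer are the triples with one point in $A_i$ and two points in
different sets $B_{ij}$.

Let $i\leq4$, and assume that $A_k=\{p_k\}$ for $k<i$. Put
$P_i=P\setminus\{p_1,\dots,p_{i-1}\}$. A basis contained in $P_i$ is not a
transversal in any earlier layer. Such bases exist, so the $i$-th layer exists.
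If such a basis meets $A_i$, it is not a transversal in any later layer either.
By Theorem~\ref{main3}~(3) it must then be a transversal in the $i$-th layer.

Any two points of $P_i$ lie in a basis contained in $P_i$. Hence $A_i$ cannot
contain two points, and $A_i=\{p_i\}$. By Theorem~\ref{main3}~(2) and (3), two
points of $P_i\setminus\{p_i\}$ lie in different sets $B_{ij}$ if and only if
they are not collinear with $p_i$. Thus the $B_{ij}$ are the sets
$L\setminus\{p_1,\dots,p_i\}$ with $p_i\in L$. None of these is empty, since
$q\geq4$.
\end{proof}

It remains to choose the weights. They will be nearly equal, and yet each
point will be recognizable from the weights of the lines through it.

\begin{proposition}\label{weights}
Let $N$ be the projective plane over ${\mathbf F}_q$. If $q$ is sufficiently
large, there are a generic weight vector $w$ and a number $\kappa>0$ such that

(1) $\frac34\kappa<w_p<\frac54\kappa$ for all $p$, and

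(2) if $p\neq p'$, there is no bijection $L\mapsto L'$ from the lines through
$p$ to the lines through $p'$ with $|w(L)-w(L')|\leq10\kappa$ for all $L$.
\end{proposition}

\begin{proof}
Attach independent random integers $\eta_L$, uniformly distributed on
$\{-5,\dots,5\}$, to the lines. Define
\[
v_p=1+\frac{12}{q}\sum_{L\ni p}\eta_L .
\]
Two distinct lines have exactly one common point. Therefore
\[
v(L)=\gamma+12\eta_L,\qquad\text{where }\
\gamma=q+1+\frac{12}{q}\sum_{L''}\eta_{L''}
\]
does not depend on $L$. By Hoeffding's inequality, the probability that
$|v_p-1|\geq1/4$ for a given $p$ is exponentially small in $q$.

For each point $p$ consider the multiset $\{\eta_L\mid L\ni p\}$. Two points
have the same multiset if and only if this remains true after their common line
is discarded. The two remaining multisets are independent. Each has the
multinomial distribution with $q$ trials and $11$ equally likely outcomes, whose
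largest probability is $O(q^{-5})$ by Stirling's formula. There are $O(q^4)$
pairs of points. So for large $q$ we can fix the $\eta_L$ in such a way that
all these multisets are distinct and $|v_p-1|<1/4$ for all $p$.

The conditions
\[
|u_p-1|<1/4\ \text{ for all }p,\qquad |u(L)-v(L)|<1\ \text{ for all }L
\]
define a nonempty open set of vectors $u\in{\mathbf R}^P$. Choose a rational
point $u$ in it that satisfies no nontrivial relation $\sum c_pu_p=0$ with
integers $|c_p|\leq2|P|$. Let $\kappa$ be a common denominator of the $u_p$,
and put $w=\kappa u$. Then (1) holds.

If $c\in\N^P$ and $\sum c_pw_p\leq W$, then $\sum c_p\leq\frac53|P|$ by (1).
Hence $w$ is generic. Finally, $|w(L)-w(L')|\leq10\kappa$ implies
$12|\eta_L-\eta_{L'}|<12$, that is, $\eta_L=\eta_{L'}$. This proves (2).
\end{proof}

\noindent
{\em Proof of Theorem~\ref{main1}.}
Take $q\geq9$ and $w$ as in Proposition~\ref{weights}, and let $\omega$ be the
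largest weight. Suppose that $\OO$ is a peelable model of $h_w$, and apply
Proposition~\ref{layers}. There are only three variables, so two of the first
four layers have the same direction. Let them be the layers $i<m\leq4$. Since
$\OO_m\subseteq\OO_i$, we have $Y_m\subseteq Y_i$. Also
\[
0\leq W_i-W_m=w_{p_{i+1}}+\dots+w_{p_m}\leq3\omega .
\]

Each maximal monomial of $Y_m$ divides a maximal monomial of $Y_i$. By
(\ref{stair}), for each $j\in\{1,\dots,q\}$ there is $k(j)\in\{1,\dots,q\}$
with $X_{mj}\leq X_{i,k(j)}$ and $W_m-X_{mj}\leq W_i-X_{i,k(j)}$. Thus
\[
0\leq X_{i,k(j)}-X_{mj}\leq3\omega .
\]
Every step of the $m$-th layer is larger than $\frac34(q-3)\kappa>3\omega$. It
follows that $k(j)$ is strictly increasing in $j$, and so $k(j)=j$. Therefore
\[
0\leq X_{ij}-X_{mj}\leq3\omega\qquad(0\leq j\leq q+1),
\]
the cases $j=0$ and $j=q+1$ being clear. Taking differences, we get
$|b_{ij}-b_{mj}|\leq3\omega$ for $1\leq j\leq q+1$.

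Let $L_j$ be the line through $p_i$ that gives the step $b_{ij}$, and let
$L_j'$ be the line through $p_m$ that gives $b_{mj}$. Both $w(L_j)-b_{ij}$ and
$w(L'_j)-b_{mj}$ lie between $0$ and $4\omega$. Hence
\[
|w(L_j)-w(L'_j)|\leq7\omega<10\kappa\qquad(1\leq j\leq q+1).
\]
This contradicts Proposition~\ref{weights}~(2). \qed

\bigskip

We turn to formulas. For a finite family $X$ of points of
${\mathbf R}_{\geq0}^d$ and $0<t<1$, put
\[
K_X(t)=\sum_{\emptyset\neq Z\subseteq X}(-1)^{|Z|-1}
\prod_{j=1}^d\bigl(1-t^{\min_{u\in Z}u_j}\bigr).
\]
This is a continuous function of the points, and $K_{kX}(t^{1/k})=K_X(t)$ for
$k>0$. If the points are integral, let $\OO_X$ be the union of the sets
$\prod_j[0,u_j)$ for $u\in X$. By inclusion and exclusion,
$K_X(t)=(1-t)^d\sum_{m\in\OO_X}t^{\deg m}$.

\begin{proposition}\label{part}
If $N$ has a formula, then there is a finite family $\mathcal U$ of ordered
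decompositions $P=U_1\sqcup\dots\sqcup U_d$ with the following property.
For every $w\in\N^P$, the family
\[
X(w)=\{(w(U_1),\dots,w(U_d))\mid U\in{\mathcal U}\}
\]
satisfies $K_{X(w)}=K_w$.
\end{proposition}

\begin{proof}
Let $(e_1,\dots,e_d)$ be an entry of the formula. Each $e_j$ takes nonnegative
integral values at all large integral weights. So its linear part has
nonnegative integral coefficients. Since $\sum_je_j(w)=W-d$, the linear parts
are $w(U_1),\dots,w(U_d)$ for a decomposition of $P$. This defines
$\mathcal U$.

Fix $w\in\N^P$ and a large integer $k_0$. Put $w^{(k)}=kw+(k_0,\dots,k_0)$,
and let $X_k$ be the family of the points $(e_j(w^{(k)})+1)_j$. By
Proposition~\ref{K},
\[
K_{X_k/k}(t)=K_{X_k}(t^{1/k})=K_{w^{(k)}}(t^{1/k}).
\]
As $k\to\infty$, the left side tends to $K_{X(w)}(t)$ and the right side tends
to $K_w(t)$.
\end{proof}

\noindent
{\em Proof of Theorem~\ref{main2}.}
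Take $\mathcal U$ as in Proposition~\ref{part}. Let $H$ be a hyperplane and let
$p\notin H$. Give the weight $2$ to the points of $H$, the weight $1$ to $p$,
and the weight $0$ to all other points. The probabilistic description in
Proposition~\ref{K} gives $K_w(t)\equiv1-t\pmod{t^2}$. So $\OO_{X(w)}$ contains
exactly $d-1$ of the $d$ variables. Define $c(H,p)=j$, where $x_j$ is the
missing variable.

Suppose that $U\in\mathcal U$ and that each part of $U$ meets $H\cup\{p\}$.
Then all coordinates of the corresponding point of $X(w)$ are positive. Because
$x_j\notin\OO_{X(w)}$, we must have $w(U_j)=1$. Thus
\begin{equation}\label{color}
p\in U_{c(H,p)} .
\end{equation}

Now let $B$ be a basis, and let $w$ be its indicator vector. Then $K_w\neq0$,
so $\OO_{X(w)}$ is not empty. Hence there is $U\in\mathcal U$ each part of
which meets $B$. Every part then contains exactly one point of $B$. For
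$p\in B$, we can apply (\ref{color}) to this $U$ with
$H={\rm cl}(B\setminus p)$. It shows that $c(H,p)$ is the index of the part
containing $p$. These $d$ indices are distinct. \qed

\bigskip

\noindent
{\em Proof of Corollary~\ref{cor2}.}
Suppose that the Fano matroid has a coloring as in Theorem~\ref{main2}. Each of
its $28$ bases uses the color $1$ exactly once. On the other hand, each pair
$(H,p)$ is used by exactly three bases, namely $p$ together with two of the
three points of $H$. This is impossible, as $3$ does not divide $28$.

Next let $N$ be the dual of the cycle matroid of the complete bipartite graph
on $\{\alpha_1,\alpha_2,\alpha_3\}$ and $\{\beta_1,\beta_2,\beta_3\}$. Here
$d=4$. The bases are the complements of the spanning trees, and the hyperplanes
are the complements of the cycles. So Theorem~\ref{main2} assigns one of four
colors to each pair consisting of a cycle and one of its edges. For every
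spanning tree, the four edges outside the tree, paired with their fundamental
cycles, receive distinct colors.

For $i\neq k$ and $j\neq l$, let $c(ij,kl)$ be the color of the edge
$\alpha_k\beta_l$ in the cycle through $\alpha_i,\beta_j,\alpha_k,\beta_l$.
Let $\{i,k,k'\}=\{1,2,3\}$, and let $j$ and $j'$ be arbitrary. Consider the
tree consisting of the three edges at $\alpha_i$ and the edges
$\alpha_k\beta_j$ and $\alpha_{k'}\beta_{j'}$. It shows that
\[
\{c(ij,kl)\mid l\neq j\}\quad\text{and}\quad\{c(ij',k'l)\mid l\neq j'\}
\]
are complementary pairs of colors. Consequently the first pair does not depend
on $j$. Call it $R_{ik}$; then $R_{ik'}$ is its complement. In the same way,
$S_{jl}=\{c(ij,kl)\mid k\neq i\}$ does not depend on $i$, and $S_{jl'}$ is its
complement when $\{j,l,l'\}=\{1,2,3\}$.

Every intersection $R_{ik}\cap S_{jl}$ contains $c(ij,kl)$. In particular
$R_{ik}$ meets both $S_{jl}$ and its complement, so
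\[
R_{ik}\cap S_{jl}=\{c(ij,kl)\}.
\]
Thus each splitting $\{R_{ik},R_{ik'}\}$ of the colors into two pairs differs
from each splitting $\{S_{jl},S_{jl'}\}$. There are only three splittings
altogether. Hence one of the two families uses a single splitting, and by
symmetry we may assume that the $R_{ik}$ take only two values.

Two of the three sets $R_{12},R_{23},R_{31}$ are then equal. So there is an
ordering $(i,k,m)$ of $\{1,2,3\}$ with $R_{ik}=R_{km}$; call this set $R$.
Likewise, two of the three one-element sets $S_{12}\cap R$, $S_{23}\cap R$,
$S_{31}\cap R$ are equal. So there is an ordering $(j,l,n)$ with
$S_{jl}\cap R=S_{ln}\cap R$. We conclude that
\[
c(kj,ml)=c(il,kn).
\]
But these are the colors of the edges $\alpha_m\beta_l$ and $\alpha_k\beta_n$,
paired with their fundamental cycles for the spanning path
$\alpha_m\beta_j\alpha_k\beta_l\alpha_i\beta_n$. This is a contradiction. \qed

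\begin{remark}
The coloring of Theorem~\ref{main2} is visible in Example~\ref{parking}.
A hyperplane of a cycle matroid is the complement of a bond. The color of an
edge of the bond is its endpoint on the side that does not contain the vertex
$0$. For a spanning tree, this is the usual bijection between its edges and
the vertices $1,\dots,d$.
\end{remark}

\end{document}
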